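# Diffusive propagation of entropy and uniqueness of the Gibbs measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zitt proved that a system of unbounded spins on $\mathbb Z^d$ has a unique tempered Gibbs measure if, for one boundary condition, the log-Sobolev constant of the box of radius $n$ is at most $cn/\log n$, or if a uniform Beckner inequality of order $a$ close to $1$ holds. We improve the first condition to $cn^2/\log^2 n$ and the second to $a>(d-3)/(d-1)$, the threshold of the Bodineau–Martinelli droplet model. In dimension two a Poincaré inequality suffices, even with a constant growing like $cn/\log n$. The rate $n^2/\log^2 n$ is optimal in a larger class of models for which we also prove the criterion. The main tool is a Gaussian bound on the propagation of local relative entropy, which needs no mixing assumption. The same tool gives the lower bound $t_{\rm mix}\ge cn^2$ of Lifshitz's law for the Ising model at every temperature below the critical one, without logarithmic loss.

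## 1. Introduction

### 1.1 Setting

Distances on $\mathbb Z^d$ are in the sup norm, and $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$. Fix a range $R\ge1$ and put $\partial\Lambda=\{j\notin\Lambda:\operatorname{dist}(j,\Lambda)\le R\}$. Let $J_{ij}=J_{ji}$ vanish unless $0<|i-j|\le R$, and assume $\sigma:=\sup_i\sum_j|J_{ij}|<\infty$. Let $V_i:\mathbb R\to\mathbb R$ be continuous. For a finite set $\Lambda$ and a boundary condition $z$, define

$$\mu_\Lambda^z(dx)\propto e^{-U_\Lambda^z(x)}dx,\qquad U_\Lambda^z(x)=\sum_{i\in\Lambda}V_i(x_i)+\frac12\sum_{i,j\in\Lambda}J_{ij}x_ix_j+\sum_{i\in\Lambda,\,j\notin\Lambda}J_{ij}x_iz_j .$$

We always assume that $e^{-U_\Lambda^0(x)+\langle\eta,x\rangle}$ is integrable for every $\eta\in\mathbb R^\Lambda$. We write $\mu_n^z=\mu^z_{\Lambda_n}$. Translation invariance is not assumed.

A Gibbs measure is a solution of the DLR equations for these kernels. It is *tempered* if almost every configuration grows at most polynomially. By Borel–Cantelli this includes the measures with $\sup_i\nu(|x_i|)<\infty$, which are those considered in [Z].

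We use two hypotheses.

**(Z)** $V_i=V_{i,1}+V_{i,2}$ with both terms $C^2$, and there are constants $m>\sigma$ and $L$ such that $V_{i,1}''\ge m$, $|V_{i,1}'(0)|\le L$ and $|V_{i,2}'|\le L$.

**(V)** There is $\kappa>0$ such that $\operatorname{Var}_{\mu_\Gamma^z}\big(\sum_{j\in\Gamma}J_{ij}x_j\big)\le\kappa$ for all finite $\Gamma$, all $i\notin\Gamma$ and all $z$.

Every model of [Z] satisfies (Z), including the double-well model at any temperature. The two further conditions on the potential imposed in [Z] will not be needed. Lemma 9 shows that (Z) implies (V).

Let $\mathcal E(f)=\mu(|\nabla f|^2)$. We denote by $C_{LS}(\mu)$ the best constant in $\operatorname{Ent}_\mu(f^2)\le C\mathcal E(f)$. For $a\in[0,1]$, $C_a(\mu)$ is the best constant in the generalized Beckner inequality of Latała and Oleszkiewicz [LO]:

$$\|f\|_{L^2(\mu)}^2-\|f\|_{L^p(\mu)}^2\le C(2-p)^a\,\mathcal E(f)\qquad\text{for all }1<p<2 .$$

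The constant $C_0$ is at most the Poincaré constant, and $C_1\le C_{LS}$ [LO].

### 1.2 Previous results

Functional inequalities that are uniform over *all* volumes and boundary conditions are equivalent to strong mixing conditions; see Stroock–Zegarliński [SZ] and Yoshida [Y]. Much less is known when only one boundary condition is controlled. Royer [R] proved uniqueness when $\sup_nC_{LS}(\mu_n^0)<\infty$. The main theorem of Zitt [Z] gives uniqueness under either of the following conditions.

* $C_{LS}(\mu_n^0)\le cn/\log n$ for all $n$, with $c$ small.
* $\sup_nC_a(\mu_n^0)<\infty$ for some $a>1-1/D$. Here $D$ is the degree of a polynomial entropy bound; it exceeds $d$ and depends on the growth of the potential.

To my knowledge these are still the best criteria of this kind for general models of this class. Zitt also argued, using a droplet model from [BM], that a uniform Poincaré inequality should not imply uniqueness in general.

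Related results are known for finite spin spaces.

* Chazottes, Moles, Redig and Ugalde [CMRU] showed that Gaussian concentration implies uniqueness among translation-invariant Gibbs measures.
* For the low-temperature Ising model with plus boundary condition, Bodineau and Martinelli [BM] proved $C_{LS}\ge n^2/(\log n)^{O(1)}$, and $\mathrm{gap}^{-1}\ge n/(\log n)^{O(1)}$ when $d=2$. Their proof uses the Wulff construction.
* Lifshitz's law predicts a mixing time of order $n^2$ for that model. Ganguly and Gheissari [GG] recently proved a polynomial upper bound for $d=2$. The lower bound they record is $n^{2-o(1)}$, attributed to [BM].
* For the critical Ising model, Masaoka, Soejima and Watanabe [MSW] proved that the dynamical exponent is at least $2$.

### 1.3 New results

**Theorem 1.** *Assume (Z), and let $a\in[0,1]$ and $\zeta\ge0$. There is $c_*>0$, depending only on $d,R,m,\sigma,L,a,\zeta$, with the following property. Suppose that for infinitely many $n$ there is a boundary condition $z^n$ with $\|z^n\|_\infty\le\zeta$ and*

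$$C_a(\mu_n^{z^n})\le\begin{cases}c_*\,n^{2-(d-1)(1-a)}/\log n&\text{if }a<1,\\[2pt] c_*\,n^2/\log^2n&\text{if }a=1.\end{cases}$$

*Then there is at most one tempered Gibbs measure.*

In particular, each of the following conditions implies uniqueness.

| Inequality | Condition in [Z] | Theorem 1 |
|---|---|---|
| log-Sobolev | constant $\le cn/\log n$ | constant $\le cn^2/\log^2n$ |
| uniform Beckner, $d\ge3$ | $a>1-1/D$ | $a>(d-3)/(d-1)$, so any $a>0$ if $d=3$ |
| Poincaré, $d=2$ | not covered | constant $\le cn/\log n$ |

The log-Sobolev criterion holds in the larger class (V), and there it is optimal.

**Theorem 2.** *(i) Assume (V), and let $\max_{j\in\partial\Lambda_n}|z_j^n|$ grow at most polynomially in $n$. If*

$$\liminf_{n\to\infty}\frac{\log^2n}{n^2}\,C_{LS}(\mu_n^{z^n})=0,$$

*then there is at most one tempered Gibbs measure.*

*(ii) For every $d\ge1$ and $\varepsilon>0$ there is a nearest-neighbour Gaussian model satisfying (V) that has infinitely many tempered Gibbs measures and for which this $\liminf$, with $z^n=0$, is at most $\varepsilon$.*

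The method also applies to a finite spin space with an arbitrary uniformly bounded interaction of finite range. In that setting $t_{\rm mix}$, $\mathrm{gap}$ and $C_{LS}$ refer to the heat-bath dynamics with rate one per site. Its Dirichlet form is $\sum_i\mu\big(\operatorname{Var}_\mu(f\mid x_j,\ j\ne i)\big)$.

**Theorem 3.** *Consider such a finite-spin system with more than one Gibbs measure. There are $c,C>0$ such that, for all large $n$ and all $z$,*

$$t_{\rm mix}(\mu_n^z)\ge cn^2/\log n,\qquad \mathrm{gap}(\mu_n^z)\le Cn^{d-3}\log n .$$

*If $d=2$, none of its infinite-volume Gibbs measures satisfies a Poincaré inequality.*

**Theorem 4.** *Consider the nearest-neighbour ferromagnetic Ising model in zero field, with $d\ge2$ and $\beta>\beta_c$. There are $c,C>0$ such that, for all large $n$ and all $z$,*

$$t_{\rm mix}(\mu_n^z)\ge cn^2,\qquad \mathrm{gap}(\mu_n^z)\le Cn^{d-3},\qquad C_{LS}(\mu_n^+)\ge cn^2 .$$

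Theorem 4 removes the logarithmic losses from the two bounds of [BM] quoted above.

**What is not proved.** The example in Theorem 2(ii) is not translation invariant and does not satisfy (Z). I do not prove that Theorem 1 is optimal within (Z).

The Beckner threshold in Theorem 1 does match the droplet model. With $\alpha=(d-1)/d$, the three factors in the last section of [Z] multiply to $x^{2-3\alpha+\alpha a}$, and this exponent vanishes at $a=(d-3)/(d-1)$. (The exponent is misprinted there, but the stated value $a_3=0$ agrees.) The case of a uniform Poincaré inequality in $d\ge3$ remains open.

### 1.4 Method

We start the dynamics with boundary condition $z$ from the equilibrium measure of another boundary condition $\omega$. The finite-speed estimate used in [R, Z] controls the centre of the box for a time of order $n$. We show that, from this initial law, the centre is unaffected for a time of order $n^2/\log n$. Moreover, the initial entropy is only of order $n^{d-1}$.

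Balancing the entropy flux through a boundary against the entropy production goes back to Holley and Stroock [HS]. Fritz [F] obtained diffusive bounds of this type for conservative dynamics. Reading a hierarchy of marginal entropies through a random growth process is an idea of Lacker, Yeung and Zhou [LYZ], following Lacker [La].

We combine these ideas by averaging both the entropy and its production over a randomly grown set. The flux then has to be estimated only one site at a time, so no decay of correlations is needed.

**Notation.** $H_A(\pi|\pi')$ and $\|\pi-\pi'\|_A\in[0,1]$ are the relative entropy and the total variation distance of the marginals on $A$. We drop the subscript when $A$ is the whole volume. $E_\pi^A$ is conditional expectation under $\pi$ given $x_A$. Constants $c,C>0$ may change from line to line.

## 2. A hierarchy of differential inequalities

Fix a finite set $\Lambda\subset\mathbb Z^d$ and let $N_i=\{j\in\Lambda:|i-j|\le R\}$. For $A\subset\Lambda$ and a function $F$ on subsets of $\Lambda$, put

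$$A^\circ=\{i\in A:N_i\subset A\},\qquad A^\partial=A\setminus A^\circ,\qquad \delta_iF(A)=F(A\cup N_i)-F(A).$$

**Lemma 5.** *Let $h_t(A)\ge0$ be nondecreasing in $A\subset\Lambda$, continuous in $t\ge0$ and $C^1$ in $t>0$. Let $K>0$, $\lambda_0\in(0,1]$ and $B_i\ge0$, and put $B=\sum_iB_i$. Suppose that for each $t>0$ there are numbers $D_i(A)\ge0$, defined for $i\in A$ and nondecreasing in $A$, such that for all $A$ and all $\lambda\in(0,\lambda_0]$,*

$$\partial_th_t(A)\le-\sum_{i\in A^\circ}D_i(A)+\sum_{i\in A^\partial}\Big(\frac{D_i(A)}\lambda+K\lambda\,\delta_ih_t(A)\Big)+\sum_{i\in A}B_i.\tag{1}$$

*Let $S\subset\Lambda$ be at distance at least $r>0$ from $\{i:B_i\neq0\}$. Then, with $c,C$ depending only on $d,R,K,\lambda_0$,*

$$h_t(S)\le e^{Kt}h_0(\Lambda)+2tB\,e^{-c\min(r,\,r^2/t)},\tag{2}$$

$$h_t(S)\le h_0(\Lambda)+\frac{Ct}{r^2}\sup_{u\le t}h_u(\Lambda)+2tB\,e^{-cr}.\tag{3}$$

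*Proof.* **Step 1: a growth process.** Let $(A_s)_{s\ge0}$ be the Markov chain on subsets of $\Lambda$ with $A_0=S$ and generator

$$\mathcal GF(A)=\sum_{i\in A^\partial}\delta_iF(A).$$

Thus each site of the current set adds its neighbourhood at rate one.

The probabilities $p_j(s)=\mathbb P(j\in A_s)$ satisfy $p_j'\le\sum_{i\in N_j}p_i$. Put $v=e(2R+1)^d$. Gronwall's lemma applied to $\max_je^{\operatorname{dist}(j,S)/R}p_j(s)$ gives

$$p_j(s)\le e^{vs-\operatorname{dist}(j,S)/R}.\tag{4}$$

Let $D(A)=\sum_{i\in A^\circ}D_i(A)$. If $i\in A^\partial$, then $(A\cup N_i)^\circ\supset A^\circ\cup\{i\}$. Monotonicity therefore gives $\delta_iD(A)\ge D_i(A)$, and (1) implies

$$\partial_th_t(A)\le-D(A)+\lambda^{-1}\mathcal GD(A)+K\lambda\,\mathcal Gh_t(A)+\sum_{i\in A}B_i .$$

Set $\mathsf h(t,s)=\mathbb E\,h_t(A_s)$ and, at fixed $t$, $\mathsf D(s)=\mathbb E\,D(A_s)$. By Kolmogorov's equation,

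$$\partial_t\mathsf h\le-\mathsf D+\lambda^{-1}\partial_s\mathsf D+K\lambda\,\partial_s\mathsf h+\sum_iB_ip_i(s).\tag{5}$$

**Step 2: averaging over $s$.** Let $\tau$ be an independent random time with $C^1$ tail $W(s)=\mathbb P(\tau>s)$, $W(0)=1$. Suppose its density $w=-W'$ satisfies $0<w/W\le\lambda_0$. Put $\Phi(t)=\mathbb E\,h_t(A_\tau)$. Then $h_t(S)\le\Phi(t)$ and $\Phi(0)\le h_0(\Lambda)$.

In (5) take $\lambda=w(s)/W(s)$, multiply by $w(s)$ and integrate over $s$. The two terms containing $\mathsf D$ combine to

$$\int_0^\infty\partial_s(W\mathsf D)\,ds=-\mathsf D(0)\le0 .$$

Hence

$$\Phi'(t)\le K\int_0^\infty\frac{w^2}{W}\,\partial_s\mathsf h\,ds+\sum_iB_i\,\mathbb P(i\in A_\tau).\tag{6}$$

Note that $\partial_s\mathsf h\ge0$. Let $\chi=1/(4vR)$.

**Step 3: proof of (2).** Take $W(s)=e^{-\lambda s}$ with a constant $\lambda\le\lambda_0$. After integration by parts, the integral in (6) equals $\lambda^2(\Phi(t)-h_t(S))$.

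If $B_i\ne0$, then (4) gives $p_i(s)\le p_i(s)^{\lambda/(2v)}\le e^{\lambda s/2-2\chi\lambda r}$. So $\mathbb P(i\in A_\tau)\le2e^{-2\chi\lambda r}$. By Gronwall's lemma,

$$\Phi(t)\le e^{K\lambda^2t}\big(h_0(\Lambda)+2tBe^{-2\chi\lambda r}\big).$$

Choose $\lambda=\min(\lambda_0,\chi r/(Kt))$. Then $K\lambda^2t\le\min(Kt,\chi\lambda r)$, and (2) follows.

**Step 4: proof of (3).** Let $T=\chi r$ and $W=\phi^2$, where

$$\phi(0)=1,\qquad\phi'=-\min(1/T,\ \lambda_0\phi/2).$$

Then $\phi>0$, $0<w/W\le\lambda_0$, and $w^2/W=4\phi'^2\le4/T^2$. So the integral in (6) is at most $4h_t(\Lambda)/T^2$.

The linear phase of $\phi$ ends before time $T$, so $W(2T)\le e^{-\lambda_0T}$. If $B_i\ne0$, then (4) gives

$$\mathbb P(i\in A_\tau)\le W(2T)+p_i(2T)\le e^{-\lambda_0\chi r}+e^{-r/(2R)} .$$

Integrating (6) in time gives (3). ∎

## 3. The Langevin dynamics

In this section we assume (V). Fix a finite set $\Lambda$ and two boundary conditions $z,\omega$. Put

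$$\mu=\mu_\Lambda^z,\qquad\nu=\mu_\Lambda^\omega,\qquad b_i=\sum_{j\notin\Lambda}J_{ij}(\omega_j-z_j),\qquad k=\frac{d\nu}{d\mu}=\frac{e^{-\langle b,x\rangle}}{\mu(e^{-\langle b,x\rangle})}.$$

Since $\mu$ has all exponential moments, $k$ and $\log k$ belong to $L^2(\mu)$.

Let $\mathcal H$ be the closure of $C_c^\infty(\mathbb R^\Lambda)$ for the norm $(\mu(f^2)+\mathcal E(f))^{1/2}$. The density of $\mu$ is continuous and positive, so $(\mathcal E,\mathcal H)$ is a Dirichlet form. By cutoff and mollification, $\mathcal H$ contains every $C^1$ function of finite norm, and in particular the constants.

Let $P_t$ be the associated symmetric Markov semigroup. For $g_0\in L^2(\mu)$, the path $g_t=P_tg_0$ is continuous in $L^2(\mu)$. For $t>0$ it is $C^1$ in $L^2(\mu)$, takes values in $\mathcal H$, and satisfies

$$\mu(f\,\partial_tg_t)=-\mu(\nabla f\cdot\nabla g_t)\qquad(f\in\mathcal H).\tag{7}$$

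**Proposition 6 (diffusive propagation).** *Let $\rho_t=(P_tk)\mu$. If $S\subset\Lambda$ is at distance at least $r$ from $\{i:b_i\ne0\}$, then*

$$H_S(\rho_t|\nu)\le t\,|b|_2^2\,e^{-c\min(r,\,r^2/t)},$$

*where $c>0$ depends only on $d,R,\kappa$.*

*Proof.* For $i\in A\subset\Lambda$ let $F_i=\sum_{j\in\Lambda\setminus A}J_{ij}x_j$. This function depends only on $x_{N_i\setminus A}$, and it vanishes if $i\in A^\circ$.

**Step 1: a one-site transport inequality.** The law of $x_{\Lambda\setminus A}$ under $\nu$ given $x_A$ is $\mu_{\Lambda\setminus A}^\xi$, where $\xi=(x_A,\omega_{\Lambda^c})$. Tilting this measure by $e^{\theta F_i}$ replaces $\xi_i$ by $\xi_i-\theta$. By (V), the logarithmic Laplace transform of $F_i$ therefore has second derivative at most $\kappa$. Hence

$$\log E_\nu^A\,e^{\theta(F_i-E_\nu^AF_i)}\le\kappa\theta^2/2\qquad(\theta\in\mathbb R).$$

Let $\pi$ be a probability measure with $H(\pi|\nu)<\infty$. Apply the entropy inequality to the conditional laws of $x_{N_i\setminus A}$ given $x_A$, and optimize in $\theta$. Integrating over $x_A$ and using the chain rule for relative entropy gives

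$$\pi\big[(E_\pi^AF_i-E_\nu^AF_i)^2\big]\le2\kappa\,\big(H_{A\cup N_i}(\pi|\nu)-H_A(\pi|\nu)\big).\tag{8}$$

**Step 2: derivatives of marginal densities.** For $f\in C_c^\infty$ and $i\in A$, differentiation under the integral sign gives

$$\partial_iE_\mu^Af=E_\mu^A\partial_if-E_\mu^A\big[f\,(F_i-E_\mu^AF_i)\big].\tag{9}$$

By (V), the last term is at most $(\kappa E_\mu^Af^2)^{1/2}$ in absolute value. So $E_\mu^A$ is a bounded operator on $\mathcal H$, and (9) holds for all $f\in\mathcal H$.

The function $\log E_\mu^Ak$ is smooth, and direct differentiation gives

$$\partial_i\log E_\mu^Ak=-b_i-E_\nu^AF_i+E_\mu^AF_i.\tag{10}$$

This function lies between $E_\mu^A\log k$ and $E_\mu^Ak$, so it is in $L^2(\mu)$. Its gradient is in $L^2(\mu)$ by (8) with $\pi=\mu$. Thus $\log E_\mu^Ak\in\mathcal H$.

Now let $g_0$ be a probability density with respect to $\mu$ that is bounded above and bounded away from zero. Then $g_t=P_tg_0$ obeys the same bounds. For $t>0$ put

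$$\rho=g_t\mu,\qquad u_i=\partial_i\log g_t,\qquad\bar u_i=E_\rho^Au_i,\qquad\Delta_i=E_\rho^AF_i-E_\nu^AF_i .$$

The logarithm of the density of the $A$-marginal of $\rho$ with respect to that of $\nu$ is

$$\ell=\log E_\mu^Ag_t-\log E_\mu^Ak\in\mathcal H .$$

By (9) and (10), $\partial_i\ell=\bar u_i+b_i-\Delta_i$ for $i\in A$.

**Step 3: the hierarchy.** Let

$$h_t(A)=H_A(g_t\mu|\nu)=\mu\big(E_\mu^Ag_t\,\log E_\mu^Ag_t\big)-\mu\big(g_t\log E_\mu^Ak\big).\tag{11}$$

Because $g_t$ takes values in a compact subinterval of $(0,\infty)$, this is continuous in $t\ge0$ and $C^1$ in $t>0$. Its derivative is $\mu(\ell\,\partial_tg_t)$. By (7),

$$\partial_th_t(A)=-\sum_{i\in A}\rho(u_i\,\partial_i\ell)=\sum_{i\in A}\rho\big(-\bar u_i^2-b_i\bar u_i+\bar u_i\Delta_i\big).$$

Set $D_i(A)=\frac12\rho(\bar u_i^2)$. Since $u_i$ does not depend on $A$, Jensen's inequality shows that $D_i(A)$ is nondecreasing in $A$. We have

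$$\rho(-\bar u_i^2-b_i\bar u_i)\le-D_i(A)+b_i^2/2 .$$

If $i\in A^\circ$, then $\Delta_i=0$. If $i\in A^\partial$, then (8) gives, for every $\lambda>0$,

$$\rho(\bar u_i\Delta_i)\le\frac{\rho(\bar u_i^2)}{2\lambda}+\frac\lambda2\rho(\Delta_i^2)\le\frac{D_i(A)}\lambda+\kappa\lambda\,\delta_ih_t(A).$$

So (1) holds with $K=\kappa$, $\lambda_0=1$ and $B_i=b_i^2/2$. By (2),

$$H_S\big((P_tg_0)\mu\,\big|\,\nu\big)\le e^{\kappa t}H(g_0\mu|\nu)+t|b|_2^2\,e^{-c\min(r,r^2/t)} .$$

**Step 4: approximation.** Take $g_0$ proportional to $\min(N,\max(k,1/N))$ and let $N\to\infty$. Then $g_0\to k$ and $P_tg_0\to P_tk$ in $L^2(\mu)$. The right side of (11) is a continuous function of the nonnegative density in $L^2(\mu)$. Hence $H(g_0\mu|\nu)\to0$, and the left side above tends to $H_S(\rho_t|\nu)$. ∎

Next we bound the time needed to reach equilibrium. Put

$$\Theta_a(M)=\int_1^{\max(M,1)}y^{-a}\,dy .$$

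**Lemma 7.** *Let $M\ge\log\mu(k^2)$ and $\varepsilon\in(0,1)$. If $t\ge4C_a(\mu)\big(\Theta_a(M)+2\log(1/\varepsilon)\big)$, then $\|\rho_t-\mu\|\le\varepsilon$.*

*Proof.* Let $g=P_tk$ and $y(t)=\log\mu(g^2)$. The function $y$ is nonnegative, and $y'=-2e^{-y}\mathcal E(g)$ by (7).

Where $y>0$, take $\theta=1/(1+y)$ and $p=2/(1+\theta)\in(1,2)$. Then $2-p\le2\theta$. Hölder's inequality and $\mu(g)=1$ give $\|g\|_p^2\le e^{(1-\theta)y}$. The Beckner inequality therefore yields

$$e^y(1-e^{-\theta y})\le2C_a\theta^a\mathcal E(g).$$

Since $\theta y\le1$, we have $1-e^{-\theta y}\ge\theta y/2$. Hence

$$-y'\ge\frac{y}{2C_a(1+y)^{1-a}} .$$

The ratio $(1+y)^{1-a}/y$ is at most $2y^{-a}$ for $y\ge1$, and at most $2/y$ for $y\le1$. So $y(t)\le\varepsilon^2$ at the stated times. Finally, $\|\rho_t-\mu\|\le\frac12(e^{y(t)}-1)^{1/2}\le\varepsilon$. ∎

Take $\varepsilon=1/20$, so that $2\log(1/\varepsilon)<6$. Combining Lemma 7, Proposition 6 and Pinsker's inequality gives a purely static estimate.

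**Corollary 8.** *If $M\ge\log\mu(k^2)$ and $t\ge4C_a(\mu_\Lambda^z)(\Theta_a(M)+6)$, then for $S$ and $r$ as in Proposition 6,*

$$\|\mu_\Lambda^\omega-\mu_\Lambda^z\|_S\le\frac1{20}+\sqrt t\,|b|_2\,e^{-c\min(r,\,r^2/t)} .$$

## 4. Uniqueness for unbounded spins

### 4.1 A priori bounds

Keep the notation of Section 3, and let $\psi(\theta)=\log\mu(e^{-\theta\langle b,x\rangle})$. The corresponding tilted measure is $\mu_\Lambda^{z+\theta(\omega-z)}$, and

$$\log\mu(k^2)=\psi(2)-2\psi(1)+\psi(0).\tag{12}$$

We can write $\langle b,x\rangle=\sum_{j\in\partial\Lambda}(\omega_j-z_j)\sum_{i\in\Lambda}J_{ji}x_i$. Under (V), the triangle inequality for standard deviations bounds $\psi''$ and gives

$$\log\mu(k^2)\le\sup\psi''\le\kappa\Big(\sum_{j\in\partial\Lambda}|\omega_j-z_j|\Big)^2.\tag{13}$$

Under (Z) this improves to a bound of surface order.

**Lemma 9.** *Assume (Z), and put $\gamma=m-\sigma$.*

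1. *(V) holds with any $\kappa\ge\sigma^2(\gamma^{-1/2}+L/\gamma)^2$.*
2. *$\log\mu(k^2)\le\frac2\gamma\big(|b|_2^2+L|b|_1\big)$.*
3. *There is $C'=C'(m,\sigma,L)$ such that every tempered Gibbs measure $\pi$ satisfies $\sup_i\pi(x_i^2)\le C'^2$.*

*Proof.* Let $\tilde\mu_\Lambda^z$ be defined with $V_{i,1}$ in place of $V_i$. Its Hamiltonian has Hessian at least $\gamma I$. By the Brascamp–Lieb inequality, its covariance matrix is at most $\gamma^{-1}I$.

We claim that $\mu_\Lambda^z$ and $\tilde\mu_\Lambda^z$ admit a coupling $(X,\tilde X)$ with

$$\|X-\tilde X\|_\infty\le L/\gamma\quad\text{almost surely}.\tag{14}$$

Run the two diffusions $dX=-\nabla U(X)dt+\sqrt2\,dW$ from $0$ with the same Brownian motion. Their drifts are locally Lipschitz, and $\langle x,\nabla U(x)\rangle\ge\gamma|x|_2^2-C|x|_2$ in both cases. So they do not explode, and they converge in law to their invariant measures. The difference $Y=X-\tilde X$ solves

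$$\dot Y_i=-m_i(t)Y_i-\sum_{j\in\Lambda}J_{ij}Y_j-V_{i,2}'(X_i),\qquad m_i(t)\ge m .$$

By variation of constants, $y=\sup_{s\le t}\|Y(s)\|_\infty$ satisfies $y\le(\sigma y+L)/m$, that is, $y\le L/\gamma$. Any weak limit point of the joint laws as $t\to\infty$ gives (14).

(1) By (14), every coordinate has standard deviation at most $\gamma^{-1/2}+L/\gamma$ under every $\mu_\Lambda^z$. This implies (V).

(2) Define $\tilde\psi$ from $\tilde\mu_\Lambda^z$ in the same way as $\psi$. Then $\tilde\psi''\le|b|_2^2/\gamma$. Applying (14) with boundary condition $z+\theta(\omega-z)$ gives $|\psi'(\theta)-\tilde\psi'(\theta)|\le L|b|_1/\gamma$. By convexity, (12) is at most $\psi'(2)-\psi'(0)$, and the claim follows.

(3) Fix a site $o$ and let $\Lambda=o+\Lambda_n$. Put $r_i=\mu_\Lambda^\omega(x_i^2)^{1/2}$ for $i\in\Lambda$, and $r_j=|\omega_j|$ for $j\notin\Lambda$. For $i\in\Lambda$, integration by parts in $x_i$ and Cauchy–Schwarz give

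$$1=\mu_\Lambda^\omega(x_i\,\partial_iU_\Lambda^\omega)\ge mr_i^2-2Lr_i-r_i\sum_j|J_{ij}|r_j .$$

Therefore

$$r_i\le m^{-1/2}+\frac{2L}m+\frac\sigma m\max_{|j-i|\le R}r_j .$$

Iterate this inequality from $o$ along maximizing sites, stopping if the path leaves $\Lambda$. Leaving takes more than $n/R$ steps. With $C'=(m^{1/2}+2L)/\gamma$ we obtain

$$r_o\le C'+(\sigma/m)^{n/R}\max_{j\in\partial\Lambda}|\omega_j| .$$

For $\pi$-almost every $\omega$, the last term tends to $0$ as $n\to\infty$. The DLR equations give $\pi(x_o^2\wedge N)\le\int(r_o^2\wedge N)\,\pi(d\omega)$. Let $n\to\infty$ and then $N\to\infty$. ∎

### 4.2 Reduction to a finite-volume estimate

We use a standard fact, valid also for finite spins.

**Lemma 10.** *If there are two distinct tempered Gibbs measures, then there are two, $\pi^1$ and $\pi^2$, with $\|\pi^1-\pi^2\|_{\Lambda_n}\to1$.*

*Proof.* Let $\eta=\eta_+-\eta_-$ be the Jordan decomposition of the difference of two distinct tempered Gibbs measures. For each DLR kernel $\mathsf K$ we have $\eta_+\mathsf K\ge\eta\mathsf K=\eta$ and $\eta_+\mathsf K\ge0$. Hence $\eta_+\mathsf K\ge\eta_+$, and equality holds because the masses agree. The same is true of $\eta_-$.

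After normalization, $\eta_\pm$ are mutually singular Gibbs measures. They are tempered, being absolutely continuous with respect to tempered measures. Approximating a separating event by local events proves the claim. ∎

Let $S_n=\Lambda_{\lfloor n/2\rfloor}$. To prove uniqueness it suffices to find an infinite set $\mathcal N$ of integers with the following property.

> $(\ast)$ For every tempered Gibbs measure $\pi$ and all large $n\in\mathcal N$, the set of $\omega$ with $\|\mu_n^\omega-\mu_n^{z^n}\|_{S_n}\le1/10$ has $\pi$-probability at least $9/10$.

Indeed, the DLR equations then give $\|\pi-\mu_n^{z^n}\|_{S_n}\le1/5$. So any two tempered Gibbs measures are within $2/5$ on $S_n$ for large $n\in\mathcal N$, and Lemma 10 rules out non-uniqueness.

For $\Lambda=\Lambda_n$, the vector $b$ is supported on the $O(n^{d-1})$ sites with $|i|>n-R$. Apply Corollary 8 with $S=S_n$, $r=n/4$ and $t=\eta n^2/\log n$, where $\eta\in(0,1)$ is fixed. There is $c_1=c_1(d,R,\kappa)>0$ such that, for all large $n$ and any $M\ge\log\mu(k^2)$,

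$$4C_a(\mu_n^{z^n})\big(\Theta_a(M)+6\big)\le\frac{\eta n^2}{\log n}\quad\Longrightarrow\quad\|\mu_n^\omega-\mu_n^{z^n}\|_{S_n}\le\frac1{20}+|b|_2\,n^{1-c_1/\eta}.\tag{15}$$

### 4.3 Proof of Theorem 1

Let $\mathcal N$ be the set of $n$ for which the hypothesis holds, and let $\pi$ be a tempered Gibbs measure. All constants below depend only on the parameters listed in the theorem.

We have $b_i^2\le\sigma\sum_j|J_{ij}|(\omega_j-z_j^n)^2$. By Lemma 9(3), $\int|b|_2^2\,\pi(d\omega)\le Cn^{d-1}$. By Markov's inequality and Cauchy–Schwarz, with $\pi$-probability at least $9/10$,

$$|b|_2^2+|b|_1\le Cn^{d-1}.$$

For such $\omega$, Lemma 9(2) allows $M=Cn^{d-1}$. Thus $\Theta_a(M)+6$ is at most $Cn^{(d-1)(1-a)}$ if $a<1$, and at most $C\log n$ if $a=1$.

Fix $\eta$ so small that $c_1/\eta>d+1$. If $c_*$ is small enough, the premise of (15) holds for all large $n\in\mathcal N$. The last term in (15) tends to $0$ uniformly in these $\omega$. This proves $(\ast)$. ∎

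### 4.4 Proof of Theorem 2(i)

Choose $\mathcal N$ along which $C_{LS}(\mu_n^{z^n})=o(n^2/\log^2n)$, and let $\pi$ be a tempered Gibbs measure. There is $q$ such that, for all large $n$, with $\pi$-probability at least $9/10$,

$$\sum_{j\in\partial\Lambda_n}|\omega_j-z_j^n|\le n^q .$$

For such $\omega$ we have $|b|_2\le\sigma n^q$. By (13) we may take $M=\kappa n^{2q}$, so $\Theta_1(M)=O(\log n)$.

Fix $\eta$ with $c_1/\eta>q+1$. Since $C_1\le C_{LS}$, the premise of (15) holds with $a=1$ for all large $n\in\mathcal N$. This proves $(\ast)$. ∎

## 5. Optimality: proof of Theorem 2(ii)

Consider a Gaussian model with $V_i(x)=q_ix^2/2$ and $\sup_iq_i<\infty$. Suppose $Q=\operatorname{diag}(q)+J$ is positive definite on finitely supported vectors. Then (V) holds. Indeed, the variance in (V) equals $J_{i\Gamma}Q_\Gamma^{-1}J_{\Gamma i}$, which is less than $q_i$ by positivity of the Schur complement in $Q_{\Gamma\cup\{i\}}$.

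It suffices to treat $d=1$. For larger $d$, take independent copies on parallel lines.

**The model.** Fix $\alpha\ge4$ and let $n_k=2^{2^k}$ for $k\ge1$. Put $I_1=\{0,\dots,4\}$, and $I_k=(n_{k-1},n_k]\cap\mathbb Z$ for $k\ge2$. Define

$$s_i=\alpha\,\frac{\log n_k}{n_k}\quad(i\in I_k),\qquad u_i=\exp\Big(\sum_{0\le j<|i|}s_j\Big)\quad(i\in\mathbb Z).$$

The sequence $s_i$ is nonincreasing, and $\frac\alpha2\log n_k\le\sum_{j\in I_k}s_j\le2\alpha\log n_k$. For $|i|\in I_k$ with $k\ge2$, it follows that

$$\tfrac\alpha2\log n_{k-1}\le\log u_i\le4\alpha\log n_k .$$

Since $n_k=n_{k-1}^2$, we get

$$|i|\le u_i\le|i|^{8\alpha}\qquad(|i|>4).\tag{16}$$

Take $J_{i,i+1}=-1$ and $q_i=(u_{i-1}+u_{i+1})/u_i$. The $q_i$ are bounded and $Qu=0$. For finitely supported $f$,

$$\langle f,Qf\rangle=\sum_{i\in\mathbb Z}u_iu_{i+1}\Big(\frac{f_i}{u_i}-\frac{f_{i+1}}{u_{i+1}}\Big)^2.\tag{17}$$

So $Q$ is positive definite and (V) holds.

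**The log-Sobolev constant.** Let $f$ be supported in $\Lambda_n$. For $i\ge0$, the $i$-th term of (17) is $(e^{s_i/2}f_i-e^{-s_i/2}f_{i+1})^2$. Since $s_i\ge s_n$ for $0\le i\le n$, the triangle inequality in $\ell^2$ shows that these terms sum to at least

$$(e^{s_n/2}-e^{-s_n/2})^2\sum_{i=0}^nf_i^2 .$$

The negative half-line is symmetric, so $\langle f,Qf\rangle\ge s_n^2|f|_2^2$. The Gaussian log-Sobolev inequality gives $C_{LS}(\mu_n^0)\le2/s_n^2$. At $n=n_k$ this reads

$$C_{LS}(\mu_n^0)\le\frac2{\alpha^2}\,\frac{n^2}{\log^2n}.$$

Choose $\alpha$ so that $2/\alpha^2\le\varepsilon$.

**Non-uniqueness.** By (16), $G=\sum_j(u_ju_{j+1})^{-1}$ is finite. Telescoping and Cauchy–Schwarz in (17) give $f_i^2\le Gu_i^2\langle f,Qf\rangle$. Hence $\mu_n^0(x_i^2)\le Gu_i^2$ for all $n$.

The centred Gaussian measures $\mu_n^0$ therefore have a weak limit point $\pi$. It is a Gibbs measure, because each DLR kernel depends continuously on finitely many boundary spins. It is tempered by (16) and Borel–Cantelli.

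Since $Qu=0$, the measure $\mu_\Gamma^{z+\theta u}$ is the translate of $\mu_\Gamma^z$ by $\theta u$. So the translates of $\pi$ by $\theta u$, $\theta\in\mathbb R$, are distinct tempered Gibbs measures. ∎

**Remark.** The exponent $2$ cannot be increased even for translation-invariant models satisfying (V). The massless free field in $d\ge3$, which is the borderline case $m=\sigma$ of (Z), has $C_{LS}(\mu_n^0)=O(n^2)$ and a continuum of translation-invariant tempered Gibbs measures.

## 6. Finite spin spaces

Let the spins take values in a finite set $\Sigma$. The interaction terms are uniformly bounded and vanish on sets of diameter larger than $R$. Then the single-site kernel $c_i(\cdot\,|x)$ depends only on the $x_j$ with $0<|j-i|\le R$. Its entries are at least some $\epsilon\in(0,1)$ independent of $i$ and $x$.

Let $\Lambda=\Lambda_n$ and $\Lambda^b=\{i\in\Lambda:|i|>n-R\}$. Call a probability measure on $\Sigma^\Lambda$ *admissible* if it is a mixture of the measures $\mu_n^z$. Marginals of infinite-volume Gibbs measures are admissible. Two properties pass from the $\mu_n^z$ to their mixtures.

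* The single-site conditional probabilities $c_i^\mu$ of an admissible $\mu$ are at least $\epsilon$, and they equal $c_i$ for $i\notin\Lambda^b$.
* Any two admissible measures satisfy $e^{-M}\le\nu/\mu\le e^M$, where $M=Cn^{d-1}$.

Let $\mu,\nu$ be admissible, and let $\Pi_i$ resample $x_i$ according to $c_i^\mu$. The heat-bath dynamics of $\mu$ started from $\nu$ is

$$\partial_t\rho_t=\sum_{i\in\Lambda}(\rho_t\Pi_i-\rho_t),\qquad\rho_0=\nu .$$

The mixing time $t_{\rm mix}(\mu)$ is the first time at which every initial law is within $1/4$ of $\mu$ in total variation. Reversibility gives $e^{-M}\le\rho_t/\mu\le e^M$. Together with the spectral theorem this yields

$$H(\rho_t|\nu)\le2M,\qquad\|\rho_t-\mu\|\le e^{M-t\,\mathrm{gap}(\mu)}.\tag{18}$$

**Proposition 11.** *If $S\subset\Lambda$ is at distance at least $r$ from $\Lambda^b$, then*

$$H_S(\rho_t|\nu)\le Ct\,n^{d-1}\min\big\{e^{-c\min(r,\,r^2/t)},\ r^{-2}\big\}.$$

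*The constants do not depend on $n$, $\mu$ or $\nu$.*

*Proof.* Let $h_t(A)=H_A(\rho_t|\nu)$, and write $\rho=\rho_t$. In this proof $|\cdot|$ is the $\ell^1$ norm.

For $i\in A$, let $p,p',q$ be the conditional laws of $x_i$ given $x_{A\setminus\{i\}}$ under $\rho$, $\rho\Pi_i$ and $\nu$ respectively. The measures $\rho$ and $\rho\Pi_i$ have the same marginal on $A\setminus\{i\}$. Hence $\partial_th_t(A)=\sum_{i\in A}T_i$, where

$$T_i=\rho\Big[\sum_{s\in\Sigma}(p'-p)\log\frac pq\Big]=\rho\Big[-\sum_s(p'-p)\log\frac{p'}p+\sum_s(p'-p)\log\frac{p'}q\Big].$$

Put $D_i(A)=\rho(|p-p'|^2)$. It is nondecreasing in $A$ by Jensen's inequality, because

$$p(s)-p'(s)=E_\rho^{A\setminus\{i\}}\big[\mathbf 1_{x_i=s}-c_i^\mu(s|x)\big].$$

Pinsker's inequality and the bounds $p',q\ge\epsilon$ give

$$T_i\le-D_i(A)+X_i,\qquad X_i=\epsilon^{-1}\rho\big(|p-p'|\,|p'-q|\big).$$

We bound $X_i$ in three cases.

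*Case $i\in\Lambda^b$.* Here $X_i\le4/\epsilon$.

*Case $i\in A^\circ\setminus\Lambda^b$.* Here $p'=q=c_i$, so $X_i=0$.

*Case $i\in A^\partial\setminus\Lambda^b$.* Fix $x_{A\setminus\{i\}}$ and put $\xi=x_{N_i\setminus A}$. Let $Q^\rho(s,\cdot)$ and $Q^\nu(s,\cdot)$ be the conditional laws of $\xi$ under $\rho$ and $\nu$ when in addition $x_i=s$. View $c_i$ as a Markov kernel from $\xi$ to $\Sigma$. Then

$$p'=pQ^\rho c_i,\qquad q=qQ^\nu c_i .$$

Since its entries are at least $\epsilon$, the kernel $c_i$ contracts the $\ell^1$ distance between probability vectors by a factor $1-\epsilon$. With $\eta=\sum_sp(s)\,|Q^\rho(s,\cdot)-Q^\nu(s,\cdot)|$, we get

$$|p'-q|\le\eta+(1-\epsilon)|p-q|\le\eta+|p-p'|+(1-\epsilon)|p'-q| .$$

So $|p'-q|\le\epsilon^{-1}(\eta+|p-p'|)$. Jensen's inequality, Pinsker's inequality and the chain rule give $\rho(\eta^2)\le2\delta_ih_t(A)$. Therefore, for $\lambda\le\epsilon^2/2$,

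$$X_i\le\epsilon^{-2}\Big(D_i(A)+\sqrt{2D_i(A)\,\delta_ih_t(A)}\Big)\le\frac{D_i(A)}\lambda+\epsilon^{-4}\lambda\,\delta_ih_t(A).$$

Thus (1) holds with $K=\epsilon^{-4}$, $\lambda_0=\epsilon^2/2$ and $B_i=4\epsilon^{-1}\mathbf 1_{i\in\Lambda^b}$. We have $h_0=0$, $B\le Cn^{d-1}$ and, by (18), $h_t(\Lambda)\le Cn^{d-1}$. The two bounds follow from (2) and (3). ∎

### Proof of Theorem 3

Take $\pi^1,\pi^2$ from Lemma 10, and let $\mu$ be any admissible measure. Let $\rho_t^1,\rho_t^2$ be the heat-bath evolutions for $\mu$ started from the marginals of $\pi^1,\pi^2$ on $\Lambda_n$.

Take $t=\eta n^2/\log n$ with $\eta$ a small constant. By Proposition 11 and Pinsker's inequality, $\|\rho_t^l-\pi^l\|_{S_n}\to0$ for $l=1,2$, uniformly in $\mu$. So $\|\rho_t^1-\rho_t^2\|>1/2$ for large $n$, and one of the two laws is at distance more than $1/4$ from $\mu$. Using (18),

$$t_{\rm mix}(\mu)\ge t,\qquad\mathrm{gap}(\mu)\le\frac{M+\log4}t\le Cn^{d-3}\log n.\tag{19}$$

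Now suppose that an infinite-volume Gibbs measure satisfies a Poincaré inequality with constant $C_P$, and let $\mu$ be its marginal on $\Lambda_n$. Conditioning on fewer variables increases the expected conditional variance, so $\mathrm{gap}(\mu)\ge1/C_P$ for every $n$. When $d=2$ this contradicts (19). ∎

### Proof of Theorem 4

We use the surface-order large deviation bound for the magnetization. For $d\ge2$ and $\beta>\beta_c$, let $m^*>0$ be the spontaneous magnetization. There is $c_0>0$ such that, for all large $n$,

$$\mu_n^+\Big(\sum_{i\in\Lambda_n}x_i\le\frac{m^*}2|\Lambda_n|\Big)\le e^{-c_0n^{d-1}}.\tag{20}$$

For $d=2$ see Ioffe [I]. For $d\ge3$ the bound is due to Pisztora [P], and it holds for all $\beta>\beta_c$ by the results of Bodineau [B1, B2]. The event is decreasing, so by FKG the same bound for the infinite-volume plus state also implies (20).

Fix $\eta>0$ so small that $S=\Lambda_{\lfloor(1-\eta)n\rfloor}$ satisfies $|\Lambda_n\setminus S|\le\frac{m^*}2|\Lambda_n|$ for large $n$. Let $E^\pm=\{\pm\sum_{i\in S}x_i\ge0\}$. By (20) and spin-flip symmetry,

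$$\mu_n^+(E^-)=\mu_n^-(E^+)\le e^{-c_0n^{d-1}} .$$

Recall that for any event $E$ depending only on $x_S$,

$$\pi(E)\log\frac1{\pi'(E)}\le H_S(\pi|\pi')+\log2.\tag{21}$$

Let $\rho_t^\pm$ be the heat-bath evolution for $\mu_n^z$ started from $\mu_n^\pm$. Proposition 11 with $r=\eta n/2$ gives $H_S(\rho_t^\pm|\mu_n^\pm)\le Ctn^{d-3}$. Take $t=c_2n^2$ with $c_2$ small. By (21), for large $n$,

$$\rho_t^\pm(E^\mp)\le\frac{Ctn^{d-3}+\log2}{c_0n^{d-1}}\le\frac18 .$$

Thus $\rho_t^+(E^-)\le1/8$ and $\rho_t^-(E^-)\ge7/8$. So one of $\rho_t^\pm$ is at distance more than $1/4$ from $\mu_n^z$. As in (19), this gives $t_{\rm mix}(\mu_n^z)\ge c_2n^2$ and $\mathrm{gap}(\mu_n^z)\le Cn^{d-3}$.

Finally take $z=+$. For a reversible chain, the log-Sobolev inequality implies that relative entropy decays at rate $4/C_{LS}$ [DS]. Combining this with (21), at $t=c_2n^2$,

$$\frac78c_0n^{d-1}-\log2\le H(\rho_t^-|\mu_n^+)\le Me^{-4t/C_{LS}(\mu_n^+)} .$$

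Since $M=Cn^{d-1}$, the ratio $t/C_{LS}(\mu_n^+)$ is bounded above. Hence $C_{LS}(\mu_n^+)\ge cn^2$. ∎
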